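# Fourier–Bessel Hardy spaces for all $0<p\le1$ and all $\nu>-1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dziubański, Preisner, Roncal and Stinga gave atomic characterizations of two Fourier–Bessel Hardy spaces for $p=1$ and $\nu>-1/2$. We treat all $0<p\le 1$ and all $\nu>-1$, with power weights. The atoms are orthogonal to the first $m$ eigenfunctions, and we find the least possible $m$. We identify each space, through its coefficients, with a holomorphic Hardy space of the disc. We also characterize it by a single first-order Riesz transform, and determine exactly when the original atoms suffice.

## 1. Introduction

Let $\nu>-1$ and $\kappa=\nu+\frac12$, and let $\lambda_1<\lambda_2<\cdots$ be the positive zeros of $J_\nu$. Put
$$\psi_n(x)=\frac{\sqrt{2x}\,J_\nu(\lambda_nx)}{|J_{\nu+1}(\lambda_n)|},\qquad \tilde\psi_n(x)=\frac{\sqrt{2x}\,J_{\nu+1}(\lambda_nx)}{|J_{\nu+1}(\lambda_n)|}.$$
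The $\psi_n$ form an orthonormal basis of $L^2(0,1)$, and $L\psi_n=\lambda_n^2\psi_n$ for $L=-\partial_x^2+(\nu^2-\frac14)x^{-2}$. Moreover,
$$(-\partial_x+\kappa/x)\psi_n=\lambda_n\tilde\psi_n,\qquad(\partial_x+\kappa/x)\tilde\psi_n=\lambda_n\psi_n.\tag{1.1}$$

A *series* is a formal sum $f=\sum \hat f_n\psi_n$ with polynomially bounded coefficients. It is *regular* if the coefficients decay exponentially. Set
$$P_tf=\sum e^{-t\lambda_n}\hat f_n\psi_n,\qquad Q_tf=\sum e^{-t\lambda_n}\hat f_n\tilde\psi_n,\qquad Mf=\sup_{t>0}|P_tf|.$$
Thus $Q_tf$ is the Riesz transform $(-\partial_x+\kappa/x)L^{-1/2}$ of $P_tf$.

Throughout the paper,
$$0<p\le1,\qquad w(x)=x^{\alpha_0}(1-x)^{\alpha_1},\qquad \alpha_0,\alpha_1>p/2-1 .$$
The Hardy space $H^p_\nu(w)$ consists of the series with $\|f\|:=\|Mf\|_{L^p(w)}<\infty$. The two settings of [6] are special cases.

* The **Lebesgue setting** is $w=1$.
* The **natural setting** has measure $x^{2\nu+1}dx$ and eigenfunctions $x^{-\kappa}\psi_n$. After multiplying functions by $x^\kappa$, it is the case $w=x^{\kappa(2-p)}$.

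### Previous results

Theorems A and B of [6] treat these two settings for $p=1$ and $\nu>-1/2$. Their atoms are mean-zero atoms and normalized indicators of certain dyadic intervals.

The strongest extension I know is due to Bui, Duong and Ly [3, Theorems 4.17 and 4.26]. Using heat maximal functions and the same kind of atoms, they reach a range of $p$ below $1$, and all $\nu>-1$ in the natural setting. Theorem 4 below shows that such atoms can never reach $p\le1/2$, nor $\nu\le-1/2$ in the Lebesgue setting. For general $p$, [3] gives decompositions into operator-adapted atoms $L^Mb$ under Gaussian heat kernel bounds. These bounds fail in the Lebesgue setting when $\nu<-1/2$. A variational characterization for $p=1$ is in [1].

On the half-line, with $\nu>-1/2$, Yang and Yang [15] obtain atomic and Riesz characterizations for the natural measure when $p>(2\nu+2)/(2\nu+3)$. Bui [2] obtains atoms for Lebesgue measure when $p>1/(\nu+3/2)$. Fourier–Bessel transplantation is known in weighted $L^p$ for $1<p<\infty$ [4]. Transplantation in Hardy spaces was studied for Hankel transforms in [9] and for Jacobi series in [11].

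### New results

Let $d\omega=\psi_1^pw\,dx$, $\kappa_0=\kappa$ and $\kappa_1=1$. For $m\ge1$, an **$m$-atom** is either one of $\psi_1,\dots,\psi_m$, or a function $a$ such that, for some interval $I\subset(0,1)$,
$$|a|\le\omega(I)^{-1/p}\psi_1\chi_I,\qquad\int_0^1a\psi_n\,dx=0\quad(1\le n\le m).$$

**Theorem 1 (sharp atomic characterization).** Suppose that
$$p(m+1)>1,\qquad p(2m+1+\kappa_e)>1+\alpha_e\quad(e=0,1).\tag{1.2}$$
Then $H^p_\nu(w)$ consists exactly of the sums $f=\sum\gamma_ja_j$ of $m$-atoms with $(\gamma_j)\in\ell^p$. These sums converge in $H^p_\nu(w)$, and $\|f\|^p\asymp\inf\sum|\gamma_j|^p$. If (1.2) fails, the $m$-atoms form an unbounded subset of $H^p_\nu(w)$.

Condition (1.2) reads $m>1/p-1$ in the Lebesgue setting, and $m>\max(1,\nu+1)(1/p-1)$ in the natural setting. For $p=1$ the atomic sums also converge in $L^1(w)$. Hence our spaces are those of [6] in the cases considered there.

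**Theorem 2 (holomorphic model).** For every series $f$,
$$\|f\|\asymp\Big\|(1-z)^{\alpha_0/p}(1+z)^{\alpha_1/p}\sum_{n\ge1}\hat f_nz^n\Big\|_{H^p(\mathbb D)}\asymp\Big\|\sup_{t>0}|e^{-tL}f|\Big\|_{L^p(w)}.$$

In particular, transplantation between any two orders $\nu,\nu'>-1$ is an isomorphism $H^p_\nu(w)\to H^p_{\nu'}(w)$. For $w=1$, coefficient inequalities and multiplier theorems transfer from the disc. An example is the Hardy–Littlewood inequality $\sum n^{p-2}|\hat f_n|^p\lesssim\|f\|^p$.

**Theorem 3 (Riesz characterization).** For every series $f$,
$$\|f\|\asymp\sup_{t>0}\big(\|P_tf\|_{L^p(w)}+\|Q_tf\|_{L^p(w)}\big).$$

No lower bound on $p$ is needed, in contrast with the subharmonicity method of Muckenhoupt and Stein [12].

**Theorem 4 (exact range of the original atoms).** The atoms of [6], normalized in $L^p$, characterize the Hardy space with equivalent quasi-norms if and only if
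$$p>\max\Big(\frac12,\frac{\nu+1}{\nu+2}\Big)\ \text{(natural setting)},\qquad p>\max\Big(\frac12,\frac1{\nu+3/2}\Big)\ \text{(Lebesgue setting)}.$$

This contains Theorems A and B of [6]. It also shows that Theorem B is false for $\nu\le-1/2$.

The proofs combine Crum's iterated Darboux transformations [7], Coifman's one-dimensional decomposition [5], the Hardy–Littlewood and Fefferman–Stein mean value argument, and the Bers–Vekua similarity principle. Division by the ground state appears in [10]. Cancellation against one harmonic function, for $p=1$, appears in [13].

Constants may depend on $\nu,p,w,m$ and on fixed auxiliary parameters.

## 2. Preliminaries

### Measures

Write $\delta(x)=x(1-x)$ and $B(y,r)=(y-r,y+r)\cap(0,1)$. If $a,b>-1$, $|I|=r$ and $y\in\bar I$, then
$$\int_Ix^a(1-x)^b\,dx\asymp r(y+r)^a(1-y+r)^b.\tag{2.1}$$
A measure whose density is comparable to such a weight will be called a *power measure*. Power measures are doubling.

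Since $\psi_1\asymp x^\kappa(1-x)$, the measures $\omega$, $d\ell=\delta\,dx$ and $d\sigma=\psi_1^2dx$ are power measures. With $h_r(y)=(y+r)^\kappa(1-y+r)$, we have
$$\ell(I)\asymp r(\delta(y)+r),\qquad\sigma(I)\asymp rh_r(y)^2,\qquad\omega(I)\asymp h_r(y)^pw(I).$$

For intervals $I\subset J$ and $m\ge0$, define
$$\Gamma_m(I,J)=\Big(\frac{\ell(I)}{\ell(J)}\Big)^m\frac{\sigma(I)}{\sigma(J)}\Big(\frac{\omega(J)}{\omega(I)}\Big)^{1/p}.$$
Take $y\in\bar I$ and let $e\in\{0,1\}$ be an endpoint nearest to $y$. Put $\tau=|I|/|J|$ and $\theta=(|y-e|+|I|)/(|y-e|+|J|)\in[\tau,1]$. Then
$$\Gamma_m(I,J)\asymp\tau^{m+1-1/p}\,\theta^{m+\kappa_e-\alpha_e/p}.\tag{2.2}$$
Checking the extreme cases $\theta=1$ and $\theta=\tau$, we see that (1.2) implies
$$\Gamma_m(I,J)\lesssim(|I|/|J|)^{\epsilon}\quad\text{for some }\epsilon>0.\tag{2.3}$$

Write $[g]_{q,\mu,I}=(\mu(I)^{-1}\int_I|g|^qd\mu)^{1/q}$. For power measures $\mu_1,\mu_2$ and sufficiently small $q>0$,
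$$[g]_{q,\mu_1,I}\lesssim[g]_{p/2,\mu_2,I}.\tag{2.4}$$
Indeed, apply Hölder's inequality with exponent $s=p/(2q)$. When $s'$ is close to $1$, $(d\mu_1/d\mu_2)^{s'}d\mu_2$ is a power measure, so (2.1) applies.

By the Hardy–Littlewood theorem, $\mathcal M_\mu g(x)=\sup_{I\ni x}[g]_{p/2,\mu,I}$ is bounded on $L^p(\mu)$ for each power measure $\mu$.

### The first eigenfunctions behave like polynomials

Define recursively
$$D_0u=\frac u{\psi_1},\quad\rho_k=(D_{k-1}\psi_{k+1})',\quad D_ku=\frac{(D_{k-1}u)'}{\rho_k},\quad\sigma_0=\psi_1^2,\quad\sigma_k=\sigma_{k-1}\rho_k^2.$$

**Lemma 5.** The functions $\rho_k/\delta$ and $D_k\psi_n$ are analytic on $[0,1]$, and $\rho_k/\delta$ has no zero there. Also $D_k\psi_n=0$ for $n\le k$, and $D_k\psi_{k+1}=1$. For $e=0,1$,
$$D_{k+1}\psi_n(x)=\frac{\lambda_{k+1}^2-\lambda_n^2}{\sigma_k(x)\rho_{k+1}(x)}\int_e^x\sigma_kD_k\psi_n\,dy.\tag{2.5}$$

*Proof.* We show by induction that $\sigma_k$ is $x^{2\kappa+2k}(1-x)^{2+2k}$ times a positive analytic function, and that for $n>k$ the function $q_n=D_k\psi_n$ has these properties:

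* it is analytic on $[0,1]$, with $q_n\ne0$ and $q_n'=0$ at both endpoints;
* it has exactly $n-k-1$ zeros in $(0,1)$;
* it satisfies $-(\sigma_kq_n')'=(\lambda_n^2-\lambda_{k+1}^2)\sigma_kq_n$.

For $k=0$ this follows from Bessel's equation and the simplicity of the zeros of $J_\nu$. Here $q_n'(0)=0$ by evenness, and $q_n'(1)=0$ because $\sigma_0'/\sigma_0$ has a pole at $1$.

Assume the assertion for $k$, and let $n\ge k+2$. The flux $Y_n=\sigma_kq_n'$ vanishes at both endpoints, so
$$Y_n(x)=(\lambda_{k+1}^2-\lambda_n^2)\int_e^x\sigma_kq_n\,dy.$$
Hence $q_n'$ has simple zeros at $0$ and $1$. The zeros of $q_n$ cut $(0,1)$ into $n-k$ intervals, and $Y_n$ is strictly monotone on each. It has no zero in the two outer intervals, exactly one in each inner interval by Rolle's theorem, and none at a zero of $q_n$. So $q_n'$ has $n-k-2$ zeros in $(0,1)$, and $\rho_{k+1}=q_{k+2}'$ has none.

It follows that $D_{k+1}\psi_n=Y_n/Y_{k+2}$ is analytic, is nonzero at the endpoints, has the required number of zeros, and satisfies (2.5). From
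$$(Y_n'/\sigma_k)'=(\lambda_{k+1}^2-\lambda_n^2)Y_n/\sigma_k$$
we see that this quotient solves the required equation, with weight $Y_{k+2}^2/\sigma_k=\sigma_{k+1}$. Its derivative vanishes at both endpoints because $\sigma_{k+1}'/\sigma_{k+1}$ has poles there. The remaining assertions are immediate from the definitions. ∎

Let $V_m=\operatorname{span}(\psi_1,\dots,\psi_m)$. By counting dimensions, $V_m=\ker D_m$. So for each $y_0\in[0,1]$ and each $n$ there is $v\in V_m$ satisfying the Taylor formula
$$\frac{\psi_n-v}{\psi_1}(y)=\int_{y_0}^y\rho_1(y_1)\int_{y_0}^{y_1}\rho_2(y_2)\cdots\int_{y_0}^{y_{m-1}}\rho_m(y_m)D_m\psi_n(y_m)\,dy_m\cdots dy_1.\tag{2.6}$$

**Lemma 6.** Let $v\in V_m$, $|I|=r$ and $\|v\|_I=\sup_I|v/\psi_1|$. Then
$$\sup_I|D_kv|\lesssim\ell(I)^{-k}\|v\|_I,\qquad\sup_I|(v/\psi_1)'|\lesssim r^{-1}\|v\|_I,$$
$$\|Lv\|_I\lesssim r^{-2}\|v\|_I,\qquad\int_I|v|^2dx\asymp\sigma(I)\|v\|_I^2.$$

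*Proof.* We may take $v$ real. Put $M_k=\ell(I)^k\sup_I|D_kv|$, so that $M_m=0$. Each point of $I$ lies in a subinterval $J$ with $\ell(J)=\varepsilon\ell(I)$. By Cauchy's mean value theorem, $|D_kv|\lesssim\ell(J)^{-1}\sup_I|D_{k-1}v|$ at some point of $J$. The oscillation of $D_kv$ on $J$ is $\lesssim\ell(J)\sup_I|D_{k+1}v|$. Hence
$$M_k\le C\varepsilon^{-1}M_{k-1}+C\varepsilon M_{k+1}\qquad(0<\varepsilon\le1).$$
Downward induction gives $M_k\lesssim M_{k-1}$, which proves the first bound.

The next two bounds follow from $\sup_I\delta\lesssim\ell(I)/r$, from $r^2\lesssim\ell(I)$, and from the identities
$$(v/\psi_1)'=\rho_1D_1v,\qquad Lv/\psi_1=\lambda_1^2D_0v-(\rho_1'+\rho_1\sigma_0'/\sigma_0)D_1v-\rho_1\rho_2D_2v.$$
Finally, the second bound shows that $|v/\psi_1|\ge\frac12\|v\|_I$ on a subinterval of length $\gtrsim r$. Doubling gives the last assertion. ∎

## 3. From the maximal function to atoms

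Put $U(x,t)=P_tf(x)/\psi_1(x)$. Each derivative of $\psi_n/\psi_1$ is bounded by a power of $n$. So $U$ is smooth on $[0,1]\times(0,\infty)$, and smooth up to $t=0$ if $f$ is regular. It satisfies $U_x=0$ at $x=0,1$, and
$$\mathcal DU=0,\qquad\text{where }\ \mathcal D=\partial_t^2-A-\lambda_1^2,\quad A=-\sigma_0^{-1}\partial_x\sigma_0\partial_x.$$

**Lemma 7.** Let $x\in[0,1]$, $0<r\le\min(1,t/2)$ and $Q=B(x,r)\times(t-r,t+r)$. For $0<q\le2$ and $j\ge0$,
$$|U(x,t)|^q\lesssim\frac1{r\sigma(B(x,r))}\iint_Q|U|^qd\sigma\,dt,\qquad r^j|\partial_t^jU(x,t)|\lesssim\sup_Q|U|.$$

*Proof.* We may take $U$ real. First let $q=2$, and normalize the average to be $1$. Testing the equation against $\zeta^2U$ gives
$$\iint\zeta^2|\nabla U|^2d\sigma\,dt\le4\iint|\nabla\zeta|^2U^2d\sigma\,dt.$$
The cutoff $\zeta$ need not vanish at $x=0,1$, since $\sigma_0U_x$ does. The same inequality holds for every $\partial_t^jU$. Iterating it and using Sobolev's inequality in $t$, we find that the functions
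$$G_k=r^{2k}A^kU(\cdot,t)=r^{2k}(\partial_t^2-\lambda_1^2)^kU(\cdot,t)$$
satisfy
$$[G_k]_{2,\sigma,B(x,r/2)}\lesssim_k1,\qquad(\sigma_0G_k')'=-r^{-2}\sigma_0G_{k+1}.$$

Let $J\subset B(x,r/2)$ have length $\asymp r$ and distance $\gtrsim r$ from $\{0,1\}$. On $J$ the weight $\sigma_0$ is comparable to a constant $c_J$, and $\sigma_0G_k'$ has oscillation $\lesssim c_J/r$. The $L^2$ bound on $G_k$ then forces $|G_k'|\lesssim1/r$, and so $|G_k|\lesssim1$ on $J$. This settles the case $\operatorname{dist}(x,\{0,1\})\ge r/8$.

Suppose that $x<r/8$. The other endpoint is treated in the same way, with $1$ in place of $\kappa$. By Cauchy–Schwarz,
$$[G_k]_{1,\sigma,(0,y)}\lesssim_k(r/y)^b\qquad(0<y\le r/4,\ k\ge0)\tag{3.1}$$
holds with $b=\kappa+\frac12$. Whenever (3.1) holds, the equation gives $|G_k'(y)|\lesssim r^{-2}y(r/y)^b$. Integrating from $r/4$ yields $|G_k(y)|\lesssim(r/y)^{(b-1)_+}$. Since $(b-1)_+<2\kappa+1$, we recover (3.1) with $(b-1)_+$ in place of $b$. After finitely many steps, $|G_0|\lesssim1$.

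This proves the case $q=2$. Applying it to $\partial_t^jU$ on a smaller box, together with the energy inequality, gives the derivative bound.

For $q<2$, let $d(z)=1-|z-(x,t)|_\infty/r$ on $\bar Q$, and let $D$ be a doubling exponent of $d\sigma\,dt$. Let $z_1$ maximize $d^{D/q}|U|$. On the box of radius $rd(z_1)/2$ about $z_1$ we have $|U|\lesssim|U(z_1)|$. The case $q=2$ on that box bounds $|U(z_1)|^2$ by $C|U(z_1)|^{2-q}d(z_1)^{-D}$ times the average of $|U|^q$ over $Q$. The claim follows because $|U(x,t)|^q\le d(z_1)^D|U(z_1)|^q$. ∎

Define $Nf(x)=\sup\{|U(y,t)|:|x-y|<3t\}$. Lemma 7 and (2.4) give $Nf\lesssim\mathcal M_\omega(Mf/\psi_1)$. Hence
$$\|Nf\|_{L^p(\omega)}\asymp\|f\|.\tag{3.2}$$

The next lemma gives both the atomic decomposition and its sharpness.

**Lemma 8.** Let $I\subsetneq(0,1)$ be an open interval and $E=\partial I\cap(0,1)$. For $f\in L^2$ and $v\in V_m$,
$$\Big|\int_Ifv\,dx\Big|\lesssim\sigma(I)\,\|v\|_I\,\max_ENf.$$

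*Proof.* Since $N(P_sf)\le Nf$, we may assume that $f$ is regular. Let $r=|I|$ and
$$\Theta(x,t)=\frac1{\psi_1(x)}\sum_{j\ge0}\frac{t^{2j+1}}{(2j+1)!}L^jv(x).$$
Then $\mathcal D\Theta=0$. By Lemma 6,
$$t^{-1}|\Theta|+|\nabla\Theta|\lesssim\|v\|_I\quad\text{on }I\times(0,r].$$

Fix a smooth function $H$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For $x\in I$ set
$$\eta(x,t)=H\Big(\frac r{2t}\Big)\prod_{y\in E}H\Bigg(\frac{|\int_y^x\delta|}{c\,t(\delta(y)+t)}\Bigg),$$
and put $\eta=0$ for $x\notin I$. By (2.1) we can choose $c$ so small that the factor indexed by $y$ equals $1$ when $|x-y|\ge t$. Where that factor varies, $\delta(x)\le\delta(y)+t$. Therefore
$$|\nabla\eta|\lesssim t^{-1},\qquad|\eta_{tt}|+|\eta_{xx}|+|\eta_x|/\delta\lesssim t^{-2}.$$
It follows that
$$\mathcal D(\eta\Theta)=\Theta\big(\eta_{tt}+\eta_{xx}+\eta_x\sigma_0'/\sigma_0\big)+2\nabla\eta\cdot\nabla\Theta=O(\|v\|_I/t).$$
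This function is supported where $t\le r$ and $\operatorname{dist}(x,E)\le2t$. On that set $|U|\le\max_ENf$.

Green's formula has no boundary terms at $x=0,1$, and gives
$$\int_\varepsilon^\infty\!\!\int_0^1U\,\mathcal D(\eta\Theta)\,d\sigma\,dt=-\int_0^1\big[U(\eta\Theta)_t-\eta\Theta U_t\big]_{t=\varepsilon}d\sigma.$$
By bounded convergence, the right side tends to $-\int_Ifv\,dx$ as $\varepsilon\to0$. Finally, (2.1) and $2\kappa+1>0$ give $\int_0^r\sigma(B(y,2t))\,dt/t\lesssim\sigma(I)$ for $y\in E$. ∎

**Proposition 9.** For every $m\ge1$, each regular $f$ is an $L^2$-convergent sum $\sum\gamma_ja_j$ of $m$-atoms with $\sum|\gamma_j|^p\lesssim\|f\|^p$.

*Proof.* Let $f\ne0$. The function $Nf$ is bounded and lower semicontinuous, and $Nf\ge\sup_y|U(y,1)|>0$. Put $\Omega_k=\{x\in(0,1):Nf(x)>2^k\}$, and let $k_0$ be the least integer with $\Omega_{k_0}\ne(0,1)$. Let $\Pi_I$ be the orthogonal projection of $L^2(I)$ onto $V_m|_I$. For $k\ge k_0-1$ put
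$$b_k=\sum_I(f-\Pi_If)\chi_I,$$
where $I$ runs over the components of $\Omega_k$.

We claim that $|f-b_k|\lesssim2^k\psi_1$. Off $\Omega_k$ this holds because $|f|\le\psi_1Nf$. If $k\ge k_0$ and $v=\Pi_If$, Lemmas 6 and 8 give
$$\sigma(I)\|v\|_I^2\lesssim\int_I|v|^2=\int_If\bar v\lesssim2^k\sigma(I)\|v\|_I.$$
If $k=k_0-1$, use $|\hat f_n|\le e^{\lambda_n}\sup_y|U(y,1)|\lesssim2^{k_0}$ for $n\le m$. This proves the claim.

Now
$$f=\sum_{n\le m}\hat f_n\psi_n+\sum_{k\ge k_0-1}\ \sum_{I\text{ component of }\Omega_k}(b_k-b_{k+1})\chi_I.$$
Only finitely many $k$ occur, so the sum converges in $L^2$. Each term of the double sum is orthogonal to $V_m$ and bounded by $C2^k\psi_1\chi_I$. It is therefore $C2^k\omega(I)^{1/p}$ times an $m$-atom. The $p$-th powers of all the coefficients sum to at most $C\sum_{k\ge k_0-1}2^{kp}\omega(\Omega_k)$, which is $\lesssim\|f\|^p$ by (3.2). ∎

## 4. From atoms to maximal functions

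Let $(\xi_n,\mu_n)$ be one of the following systems:

* $(\psi_n,\lambda_n)$ or $(\tilde\psi_n,\lambda_n)$, of an arbitrary order $\nu'>-1$;
* $(e^{i\pi nx},\pi n)$ or $(e^{-i\pi nx},\pi n)$.

For a series $f$ of order $\nu$, define
$$Tf(x)=\sup_{t>0}\Big|\sum_{n\ge1}e^{-t\mu_n^2}\hat f_n\xi_n(x)\Big|.$$
By subordination, $Tf$ dominates the same expression with $e^{-t\mu_n}$ in place of $e^{-t\mu_n^2}$.

We use Stein's maximal theorem [14, p. 73]: a strongly continuous self-adjoint semigroup that contracts every $L^q$, $1\le q\le\infty$, has an $L^2$-bounded maximal operator. It shows that $T$ is bounded on $L^2(0,1)$. Indeed, put $\kappa'=\nu'+\frac12$. Then $x^{-\kappa'}\psi_n$ and $x^{-\kappa'-1}\tilde\psi_n$ are orthonormal eigenfunctions of the Dirichlet forms
$$\int_0^1|\phi'|^2x^{2\kappa'}dx\quad(\phi(1)=0),\qquad\int_0^1|\phi'|^2x^{2\kappa'+2}dx+(2\kappa'+1)|\phi(1)|^2,$$
on $L^2(x^{2\kappa'}dx)$ and $L^2(x^{2\kappa'+2}dx)$ respectively. For the exponentials, use the heat semigroup of the circle.

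Fix a large integer $K$. For $R=1,2,4,\dots$ and $x\in[0,1]$, define a norm on sequences $c=(c_n)_{R/2\le n\le2R}$ by
$$|c|_x=\inf\ \max_{\pm,\ 0\le j\le K}\ \sup_{[R/2,2R]}R^j|A_\pm^{(j)}|.$$
The infimum is over smooth $A_\pm$ with $c_n=A_+(n)e^{i\pi nx}+A_-(n)e^{-i\pi nx}$. Call $b$ a *symbol of size $S$* if $R^j|b^{(j)}|\lesssim S$ on $[R/2,2R]$ for $j\le K$.

By Leibniz's rule, multiplying $c_n$ by $b(n)$ increases $|c|_x$ by a factor $\lesssim S$. Likewise $|c|_x\asymp|c|_y$ if $|x-y|\le1/R$.

Choose $\chi\in C_c^\infty(\frac12,2)$ with $\sum_R\chi(n/R)=1$ for $n\ge1$. For $x,y\in[0,1]$, each of the numbers $\pm x\pm y$ is at distance at least $|x-y|$ from $2\mathbb Z$. So $K$ summations by parts give
$$\Big|\sum_n\chi(n/R)c_nc_n'\Big|\lesssim R(1+R|x-y|)^{-K}|c|_x|c'|_y.\tag{4.1}$$

**Lemma 10.** Uniformly in $R$, $t>0$ and $x,y\in(0,1)$,
$$\big|(e^{-t\mu_n^2}\xi_n(x))\big|_x\lesssim\Big(1+\frac1{Rx}\Big)^{1/2},\qquad\big|(D_k\psi_n(y))\big|_y\lesssim\frac{\ell(B(y,1/R))^{-k}}{h_{1/R}(y)}.$$

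*Proof.* For bounded $R$, the norms are uniformly equivalent to the maximum norm, and the claim is clear. Let $R$ be large.

Hankel's asymptotic expansion, which may be differentiated termwise [16, Chapter VII], gives $\sqrt zJ_\nu(z)=\operatorname{Re}(e^{iz}g(z))$. Here $g$ has a nonzero limit at $\infty$, and $g^{(j)}(z)=O(z^{-j-1})$ for $j\ge1$ and $z\gtrsim1$. Inverting $z+\arg g(z)$ shows that $\lambda_n=\pi n+b(n)$, with $b$ a symbol of size $1$. Also $\psi_n(y)=d_n\sqrt{\lambda_ny}\,J_\nu(\lambda_ny)$, where
$$d_n=\frac{\sqrt2}{|g(\lambda_n)|\,\big(1+(\arg g)'(\lambda_n)\big)}$$
is a symbol of size $1$. Consequently,
$$|(\psi_n^{(j)}(y))|_y\lesssim R^j\quad(y\ge1/R),\qquad|(\psi_n(y))|_y\lesssim(Ry)^\kappa\quad(y\le1/R).\tag{4.2}$$
The second estimate uses that $z^{-\nu}J_\nu(z)$ is entire. The same argument applies to $\tilde\psi_n$, with exponent $\kappa+1$, and to any other order. All these exponents exceed $-1/2$, and $e^{-t\mu_n^2}$ is uniformly a symbol of size $1$. This proves the first claim.

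For $1/R\le y\le1-1/R$, write $D_k=\psi_1^{-1}\sum_{j\le k}c_{kj}\partial^j$. Lemma 5 gives $|c_{kj}|\lesssim\delta^{j-2k}$. Then (4.2) yields the required bound $(R/\delta)^k/\psi_1$.

For $y$ within $1/R$ of an endpoint $e$, we need the bound $R^{2k+\kappa_e}$. When $k=0$ it follows from (4.2), using $\psi_n(y)=-\int_y^1\psi_n'$ if $e=1$. Each use of (2.5) costs a factor $\lesssim R^2$, since $|\int_e^y\sigma_k|\lesssim\sigma_k(y)|\rho_{k+1}(y)|$. ∎

**Proposition 11.** Under (1.2), $\|Ta\|_{L^p(w)}\lesssim1$ for every $m$-atom $a$.

*Proof.* The atoms $\psi_1,\dots,\psi_m$ are covered by the inclusion $L^2\subset L^p(w)$. Otherwise let $I$ be the interval of $a$. Put $r=|I|$, fix $y\in I$, and set $I^*=B(y,2r)$. Since $w^{2/(2-p)}dx$ is a power measure, Hölder's inequality gives
$$\|Ta\|_{L^p(I^*,w)}\lesssim\|a\|_2\,w(I)^{1/p}r^{-1/2}\lesssim1.$$

Define $T_R$ by inserting $\chi(n/R)$ in the sum defining $T$. Then $(Ta)^p\le\sum_R(T_Ra)^p$. Applying (2.1) to $w$ and $x^{-p/2}w$ on the intervals $B(y,2^js)$, we get, for $K$ large,
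$$\int_0^1\Big(1+\frac{|x-y|}s\Big)^{-Kp}\Big(1+\frac sx\Big)^{p/2}w\,dx\lesssim w(B(y,s))\qquad(0<s\le1).\tag{4.3}$$

*Low frequencies: $Rr\le1$.* Let $B=B(y,1/R)$. Since $a\perp V_m$, formula (2.6), Lemma 10 and Minkowski's inequality give
$$|(\hat a_n)|_y\lesssim\frac{\sigma(I)}{\omega(I)^{1/p}}\Big(\frac{\ell(I)}{\ell(B)}\Big)^m\frac1{h_{1/R}(y)}.$$
By (4.1), (4.3) and (2.3),
$$\|T_Ra\|_{L^p(w)}\lesssim R\,w(B)^{1/p}|(\hat a_n)|_y\lesssim\Gamma_m(I,B)\lesssim(Rr)^\epsilon.$$

*High frequencies: $Rr>1$.* For $y'\in I$ we have $h_{1/R}(y')^{-1}\lesssim(Rr)^{|\kappa|+1}h_r(y)^{-1}$. Write $\hat a_n=\int_I(a/\psi_1)D_0\psi_n\,d\sigma$ and apply (4.1) under the integral. For $x\notin I^*$ this gives
$$T_Ra(x)\lesssim(Rr)^{|\kappa|+2-K}\Big(\frac{|x-y|}r\Big)^{-K}\Big(1+\frac rx\Big)^{1/2}w(I)^{-1/p}.$$
By (4.3), the $L^p(w)$ quasi-norm of $T_Ra$ off $I^*$ is $\lesssim(Rr)^{|\kappa|+2-K}$.

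The $p$-th powers of both bounds are summable over dyadic $R$, uniformly in $r$. ∎

## 5. Proofs of Theorems 1 and 2

Choose $m$ satisfying (1.2). Propositions 9 and 11 give, for regular $f$,
$$\|Tf\|_{L^p(w)}\lesssim\|f\|.\tag{5.1}$$
Applying this to $P_sf$ and using Fatou's lemma extends it to every series.

**Proof of Theorem 2.** The heat characterization follows from (5.1) and subordination.

Let $F(z)=\sum\hat f_nz^n$, and put $F^*(x)=\sup_{0<\varrho<1}|F(\varrho e^{i\pi x})|$ for $|x|<1$. Extend $w$ evenly. The exponential systems in (5.1) give $\|F^*\|_{L^p(w)}\lesssim\|f\|$.

Conversely, $\sum\hat f_n\sqrt2\sin\pi nx$ is a series of order $1/2$, and its Poisson maximal function is at most $F^*(x)+F^*(-x)$. Apply (5.1) with source order $1/2$ and target order $\nu$. We conclude that
$$\|f\|\asymp\|F^*\|_{L^p(w)}.\tag{5.2}$$

Let $G=(1-z)^{\alpha_0/p}(1+z)^{\alpha_1/p}F$. The two factors are outer functions, and $|G|^p\asymp w|F|^p$ on the circle. If $F^*\in L^p(w)$, then $F\in H^q(\mathbb D)$ for small $q$ by (2.4), so $G$ is in the Smirnov class. A function of that class with $L^p$ boundary values lies in $H^p(\mathbb D)$ [8, Theorem 2.11]. Hence $\|G\|_{H^p}\lesssim\|F^*\|_{L^p(w)}$.

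If $G\in H^p(\mathbb D)$, then $F$ is in the Smirnov class. So $|F|^q$ is dominated by the Poisson integral of its boundary values. For small $q$ we have $w\in A_{p/q}$, and Muckenhoupt's maximal theorem gives $\|F^*\|_{L^p(w)}\lesssim\|G\|_{H^p}$. ∎

Thus $H^p_\nu(w)$ is complete, and convergence in it implies convergence of each coefficient. Regular series are dense. Indeed, as $\varrho\to1$, the radial maximal function of $F(\varrho\,\cdot)-F$ tends to $0$ wherever $F$ has a finite radial limit, and it is at most $2F^*$. Now use (5.2) and dominated convergence.

**Proof of Theorem 1.** Assume (1.2). By Proposition 11 and completeness, atomic sums converge and $\|\sum\gamma_ja_j\|^p\lesssim\sum|\gamma_j|^p$. Conversely, by density, any $f\in H^p_\nu(w)$ is a sum of regular series $f_k$ with $\sum\|f_k\|^p\lesssim\|f\|^p$. Apply Proposition 9 to each $f_k$.

For sharpness we prove a slightly more general statement. Let $m\ge0$, $y_0\in\{0,\frac12,1\}$ and $I=B(y_0,r)$, with $r$ small. Let $v\in\psi_{m+1}+V_m$ be the Taylor remainder of $\psi_{m+1}$ at $y_0$ given by (2.6). For $m=0$, take $v=\psi_1$. Then $\|v\|_J\lesssim\ell(J)^m$ for $J=B(y_0,s)$.

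Suppose that $a\in L^2$ is supported in $\bar I$ and
$$\Big|\int av\,dx\Big|\gtrsim\ell(I)^m\sigma(I)\omega(I)^{-1/p}.\tag{5.3}$$
For $r<s<\frac14$, Lemma 8 for $V_{m+1}$ gives $Na\gtrsim\Gamma_m(I,J)\omega(J)^{-1/p}$ at some point of $\partial J\cap(0,1)$. The density of $\omega$ at that point is $\asymp\omega(J)/s$. By (3.2),
$$\|a\|^p\gtrsim\int_r^{1/4}\Gamma_m(I,B(y_0,s))^p\,\frac{ds}s.\tag{5.4}$$
If $p(m+1)\le1$, take $y_0=\frac12$. If $p(2m+1+\kappa_e)\le1+\alpha_e$, take $y_0=e$. In either case (2.2) gives $\Gamma_m\gtrsim1$, so $\|a\|^p\gtrsim\log\frac1{4r}\to\infty$.

It remains to find an $m$-atom satisfying (5.3). Let $g=\psi_{m+1}-\Pi_I\psi_{m+1}\in V_{m+1}$. Since $D_mg=1$, Lemma 6 gives $\|g\|_I\gtrsim\ell(I)^m$. The function
$$a=\frac{g\chi_I}{\|g\|_I\,\omega(I)^{1/p}}$$
is an $m$-atom. As $v-g\in V_m$, we have $\int av=\int ag\asymp\|g\|_I\sigma(I)\omega(I)^{-1/p}$, which gives (5.3). ∎

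## 6. Proof of Theorem 3

By (5.1), the right side in Theorem 3 is $\lesssim\|f\|$. For the converse, let $f$ be real and regular, and put
$$W(x+it)=P_tf(x)+iQ_tf(x),\qquad W_0(x)=|W(x)|,\qquad W^*(x)=\sup_{t>0}|W(x+it)|.$$
It suffices to prove $\|f\|\lesssim\|W_0\|_{L^p(w)}$. The general case then follows by taking real and imaginary parts of $P_sf$ and letting $s\downarrow0$. By (5.1), $\|W^*\|_{L^p(w)}\lesssim\|f\|<\infty$.

Let $Z(x,t)=x^{-\kappa}P_tf(x)$, $d\omega'=x^{p\kappa}w\,dx$ and $\langle g\rangle_J=[x^{-\kappa}g]_{p/2,\omega',J}$. We claim that for every $\varepsilon>0$ there is $C_\varepsilon$, independent of $f,x,t$, such that
$$|Z(x,t)|\le\varepsilon\langle W^*\rangle_J+C_\varepsilon\langle W_0\rangle_J\quad\text{for some interval }J\ni x.\tag{6.1}$$
Given this, the boundedness of $\mathcal M_{\omega'}$ yields
$$\|f\|\le C\varepsilon\|f\|+C'_\varepsilon\|W_0\|_{L^p(w)},$$
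and a small $\varepsilon$ finishes the proof. We verify (6.1) in three cases, with $t_0=1/20$.

**Case 1: $t\le x/4$.** By (1.1), $2\bar\partial W=(\kappa/x)\overline W$. Since $\operatorname{Re}W=0$ at $x=1$, the formula $W(2-x+it)=-\overline{W(x+it)}$ extends $W$ to a locally Lipschitz function on $0<x<2$.

Let $\Delta$ be the triangle with vertices $x\pm2t$ and $x+2it$. On $\Delta$ we have $|\bar\partial W|\lesssim|W|/t$. Let $\phi$ be the Cauchy transform of $\chi_\Delta\bar\partial W/W$, where the quotient is taken to be $0$ at zeros of $W$. Then $\phi$ is continuous, $|\phi|\lesssim1$, and $e^{-\phi}W$ is holomorphic in $\Delta$ by Weyl's lemma.

Harmonic measure of $\Delta$ at $x+it$ gives the base a fixed mass $\theta\in(0,1)$. By comparison with half-planes, its density on $\partial\Delta$ is $\lesssim1/t$. Use the subharmonicity of $\log|e^{-\phi}W|$, and apply Jensen's inequality separately on the base and on the two upper sides. With $J=B(x,2t)$ we obtain
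$$|W(x+it)|\lesssim[W_0]_{q,dx,J}^{\theta}\,[W^*]_{q,dx,J}^{1-\theta}\qquad(q>0).$$
All points of $J$ are comparable to $x$. So (2.4) and Young's inequality give (6.1) with this $J$.

**Case 2: $x<4t$ and $t\le t_0$.** Put
$$S=[0,10t]\times[\tfrac t2,2t],\qquad S'=[0,8t]\times[\tfrac{3t}4,\tfrac{3t}2],\qquad O=[6t,7t]\times[t,\tfrac{5t}4].$$
We first show that
$$\sup_{y\le4t}|Z(y,t)|\le\varepsilon\sup_S|Z|+C_\varepsilon\sup_O|Z|.\tag{6.2}$$
On $S$, $Z$ is $U$ times a function of $x$ comparable to $1$. Lemma 7 therefore gives $t|Z_t|+t^2|Z_{tt}|\lesssim\sup_S|Z|$ on $S'$. The dilation-invariant equation
$$(x^{2\kappa}Z_x)_x=-x^{2\kappa}Z_{tt},$$
integrated from $x=0$, then gives $t|Z_x|\lesssim\sup_S|Z|$ on $S'$.

Suppose that (6.2) fails for some $\varepsilon$. After rescaling to $t=1$, we get solutions $Z_j$ with
$$\sup_S|Z_j|=1,\qquad\sup_O|Z_j|\to0,\qquad\sup_{y\le4}|Z_j(y,1)|\ge\varepsilon.$$
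By the gradient bounds, a subsequence converges uniformly on $S'$. In the interior of $S'$ the limit solves an elliptic equation with analytic coefficients, so it is analytic there. It vanishes on $O$, hence on all of $S'$. This contradiction proves (6.2).

Take $J=(0,11t)$. Lemma 7 and (2.4) give $\sup_S|Z|\lesssim\langle W^*\rangle_J$. Every point of $O$ falls under Case 1, with an interval contained in $J$ and of comparable length. Using Case 1 in (6.2), with a sufficiently small parameter, proves (6.1).

**Case 3: $t>t_0$.** The semigroup $x^{-\kappa}P_tx^\kappa$ contracts $L^\infty$, since it is subordinate to the semigroup of the first Dirichlet form in Section 4. Hence $|Z(x,t)|\le\sup_y|Z(y,t_0)|$. At time $t_0$ the intervals in Cases 1 and 2 have length $\asymp1$. So (6.1) holds with $J=(0,1)$. ∎

## 7. Proof of Theorem 4

In the natural setting, let $g=x^\kappa$, and let $\mathcal W$ consist of the intervals $(1-2^{-j},1-2^{-j-1}]$ with $j\ge0$. In the Lebesgue setting, let $g=1$, and replace $(0,\frac12]$ in $\mathcal W$ by the intervals $(2^{-j-1},2^{-j}]$ with $j\ge1$.

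For $h\in\{g,\psi_1\}$, write $n_h(I)=\|h\chi_I\|_{L^p(w)}$. Call $b$ an *$h$-block on $I$* if $|b|\le h\chi_I/n_h(I)$, and an *$h$-atom* if also $\int bh\,dx=0$. The atoms of [6], normalized in $L^p$, are the $g$-atoms and the functions $g\chi_I/n_g(I)$ with $I\in\mathcal W$. Our $1$-atoms are the $\psi_1$-atoms and $\psi_1$ itself.

The condition on $p$ in Theorem 4 is equivalent to the following two conditions together:

* (i) condition (1.2) holds with $m=1$;
* (ii) $p(1+\kappa_e)>1+\alpha_e$ at each endpoint $e$ where $\mathcal W$ accumulates.

**Necessity.** Near an accumulation endpoint, the functions $g\chi_I/n_g(I)$ with $I\in\mathcal W$ satisfy (5.3) with $m=0$. So (5.4) forces (ii), and in particular $p>1/2$.

The only part of (i) that remains is the condition at $0$ in the natural setting. For $m=1$ and $y_0=0$, the function $v$ in (5.3) is $x^{\kappa+2}(c+O(x))$ with $c\ne0$. Choose a bounded $\varphi$ supported in $(0,1)$ with $\int\varphi x^{2\kappa}dx=0\ne\int\varphi x^{2\kappa+2}dx$. Then $x^\kappa r^{-(2\kappa+1)/p}\varphi(x/r)$ is a fixed multiple of a $g$-atom, and it satisfies (5.3) for small $r$. So (5.4) forces (i).

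**Sufficiency.** Given an $h$-block $b$ on $I$ and an interval $J\supset I$, choose intervals $I=I_0\subset\dots\subset I_k=J$ with $|I_i|\asymp2^i|I|$. Put
$$b_i=\frac{\int bh}{\int_{I_i}h^2}\,h\chi_{I_i},\qquad c_i=\frac{|\int bh|\,n_h(I_i)}{\int_{I_i}h^2}.$$
Then
$$b=(b-b_0)+\sum_{i=1}^k(b_{i-1}-b_i)+b_k.\tag{7.1}$$
Here $b-b_0$ is twice an $h$-atom, $b_{i-1}-b_i$ is $O(c_i)$ times an $h$-atom, and $b_k$ is $c_k$ times an $h$-block on $J$.

Let $J$ be the union of two adjacent members of $\mathcal W$. On $J$ the ratio $g/\psi_1$ is comparable to a constant, so the two kinds of blocks agree there up to constant factors. The oscillation of $\log(g/\psi_1)$ on $I\subset J$ is $\lesssim\ell(I)/\ell(J)$. Near $0$ in the natural setting, this uses the evenness of $x^{-\kappa}\psi_1$. Hence, if $b$ is an atom of one kind on $I\subset J$ and $h$ is the other function, (2.3) gives
$$c_i\lesssim\Gamma_1(I,I_i)\lesssim2^{-i\epsilon}.$$

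If instead the interval $I$ of an $h$-atom meets at least three members of $\mathcal W$, cut the atom along $\mathcal W$. Each member meeting $I$ either lies in $I$ or is adjacent to one that does. By doubling,
$$\sum_{I'\in\mathcal W,\ I'\cap I\ne\emptyset}n_h(I')^p\lesssim n_h(I)^p.$$

So every atom of either kind is an $L^2$-convergent combination of atoms of the other kind and blocks on members of $\mathcal W$, with coefficients uniformly bounded in $\ell^p$.

A block on $I\in\mathcal W$ is a bounded combination of two atoms of [6], by (7.1) with $h=g$ and $J=I$. It is also an $\ell^p$-bounded combination of $1$-atoms. To see this, use (7.1) with $h=\psi_1$ and $J=(0,1)$. If $I$ is near an accumulation endpoint $e$, then $\theta\asymp\tau$ in (2.2), so
$$c_i\lesssim\Gamma_0(I,I_i)\asymp2^{-i(1+\kappa_e-(1+\alpha_e)/p)}.$$
This sequence is in $\ell^p$ by (ii). For the remaining interval $(0,\frac12]$, the chain has bounded length.

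Finally, cutting $\psi_1$ along $\mathcal W$ writes it as an $\ell^p$ combination of blocks. Thus the atoms of [6] and the $1$-atoms generate the same space with equivalent quasi-norms. Theorem 1 completes the proof. ∎
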